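\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1:} }{\hfill$\Box$\par\medskip}
\newcommand{\kk}{{\bf k}}
\newcommand{\av}{{\bf a}}
\newcommand{\bv}{{\bf b}}
\newcommand{\QSym}{{\rm QSym}}
\newcommand{\tg}{\widetilde{g}}
\newcommand{\hz}{\widehat{0}}
\newcommand{\ho}{\widehat{1}}
\newcommand{\hm}{\widehat{-1}}
\newcommand{\MM}{{\cal M}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator*{\lcm}{lcm}

\begin{document}

\title{Jordan Forms of Chain Maps and\\ Shellings of the Tchebyshev Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

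\begin{abstract}
Ehrenborg and Readdy diagonalized the Tchebyshev transform of the second kind and asked for a spectral theorem covering all chain maps. The eigenvalues of these maps are known, as are sufficient conditions for diagonalizability. We determine the minimal polynomials of an arbitrary chain map of either kind and characterize the sequences of minimal polynomials that occur. We also find the largest possible Jordan type in dominance order. One chain map attains it in every degree. In contrast, it is undecidable whether a finitely presented chain map has the same Jordan form in every degree as a certain fixed chain map.

On the poset level, we show that a graded poset has a recursive coatom ordering if and only if its Tchebyshev transform does. This proves the Ehrenborg--Readdy conjecture that the transform takes shellable spheres to shellable spheres.
\end{abstract}

\section{Introduction}

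Hetyei's Tchebyshev transform~\cite{Hetyei_posets,Hetyei_matrices} assigns to a graded poset $P$ a graded poset $T(P)$ of rank one higher. It gives rise to two linear operators $T$ and $U$ on flag vectors. Extending work of Billera, Hsiao and van Willigenburg~\cite{BHW}, Ehrenborg and Readdy proved that $U$ is diagonalizable on $\av\bv$-polynomials of degree $n$, the eigenvalue $2^{i+1}$ occurring $\binom{n}{i}$ times~\cite[Theorem~10.10]{ER}. They placed $T$ and $U$ in two families, the chain maps $g$ and $\tg$ of the first and second kind. Both families are indexed by the characters $G$ of the algebra $\QSym$ of quasisymmetric functions. Their paper closes by asking for the spectral theory of these families.

The closest work on this question is that of Hersh and Hsiao~\cite{HH}. With $\lambda_n = G(M_{(n)})$, the eigenvalues of $\tg$ in degree $n$ are the products $\lambda_\alpha = \lambda_{\alpha_1}\cdots\lambda_{\alpha_\ell}$ over the compositions $\alpha$ of $n$. Under additional hypotheses Hersh and Hsiao construct an eigenbasis recursively. Krob, Leclerc and Thibon~\cite{KLT} had done so for the $(1-q)$-transform. In related settings, Pang~\cite{Pang} computes the eigenvalues of descent operators, and Grinberg and Parlett~\cite{GP} compute the minimal polynomials of particular elements of the descent algebra. However, a chain map need not be diagonalizable, and these results do not describe its Jordan blocks.

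We study the Jordan blocks with no hypothesis on $G$. To each character we attach a second sequence $d_1,d_2,\ldots$ of nonnegative integers. A sum-or-minimum rule extends it to compositions, and the minimal polynomial of $\tg$ in degree $n$ is
$$ \lcm_{\alpha \vDash n}\; (t-\lambda_\alpha)^{d_\alpha+1}. $$
The pairs of sequences $(\lambda_n)$, $(d_n)$ that occur are characterized by one explicit inequality for each $n$. See Theorem~\ref{theorem_minimal}. As a consequence we obtain the exact condition on $(\lambda_n)$ that forces diagonalizability. The spectrum of $U$ is the case $\lambda_n=2$.

Sections~\ref{section_type} and~\ref{section_undecidable} concern all the blocks at once. In Theorem~\ref{theorem_type} we give the sharp upper bound for the Jordan type in dominance order. In Theorem~\ref{theorem_undecidable} we show that no algorithm decides whether two finitely presented chain maps are similar in every degree, even when their characteristic and minimal polynomials agree. In this sense the classification of minimal polynomials has no effective refinement to Jordan forms.

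In Section~\ref{section_shelling} we return to posets. Ehrenborg and Readdy proved that $T$ preserves $EL$-shellability~\cite[Theorem~8.1]{ER} and conjectured that it preserves shellable spheres~\cite[Conjecture~14.2]{ER}. We prove this by giving an explicit shelling order. The last section lists some questions that remain.

\section{Background Definitions}

Throughout, $\kk$ is a field of characteristic zero. We write $\alpha\vDash n$ or $|\alpha|=n$ when $\alpha=(\alpha_1,\ldots,\alpha_\ell)$ is a composition of $n$. We call $\alpha$ {\em nonconstant} if it has two different parts. The monomial quasisymmetric functions $M_\alpha$ with $\alpha\vDash n$ form a basis of $\QSym_n$. For $n\geq1$ this space is identified with the $\av\bv$-polynomials of degree $n-1$ by
$$ M_\alpha \longleftrightarrow (\av-\bv)^{\alpha_1-1}\,\bv\cdots\bv\,(\av-\bv)^{\alpha_\ell-1}. $$

A {\em character} is a unital algebra map $G:\QSym\to\kk$. Its {\em chain map of the second kind} is
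\begin{equation}
\tg(M_\alpha)=\sum G(M_{\beta^1})\cdots G(M_{\beta^k})\, M_{(|\beta^1|,\ldots,|\beta^k|)},
\label{equation_second}
\end{equation}
summed over all ways to cut $\alpha$ into consecutive nonempty pieces $\beta^1,\ldots,\beta^k$. The assignment $G\mapsto\tg$ is a bijection from characters to graded Hopf algebra endomorphisms of $\QSym$; see~\cite[Theorem~4.1]{ABS} and~\cite[Proposition~3.3]{HH}.

The {\em chain map of the first kind} acts on $\kk[s]\otimes\QSym$, whose degree $n$ part is identified with the $\av\bv$-polynomials of degree $n$. By~\cite[Proposition~13.4]{ER} it is given by $g(s^p f)=s^p\,\tg(f)$. Writing subscripts for the restrictions to homogeneous components, we have
\begin{equation}
g_n\cong \tg_0\oplus\tg_1\oplus\cdots\oplus\tg_n .
\label{equation_first}
\end{equation}
Set $\lambda_n=G(M_{(n)})$ and $\lambda_\alpha=\lambda_{\alpha_1}\cdots\lambda_{\alpha_\ell}$. The character that counts the elements of a poset has $\lambda_n=2$ for all $n$. For this character $\tg=U$, and $g$ is conjugate to $T$ by reversal of words.

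The graded dual of $\QSym$ is the Hopf algebra $A=\kk\langle S_1,S_2,\ldots\rangle$ of noncommutative symmetric functions~\cite{GKLLRT}. The products $S_\alpha=S_{\alpha_1}\cdots S_{\alpha_\ell}$ are dual to the $M_\alpha$, and we use the same product notation for other generators. Let $I$ be the ideal spanned by the elements of positive degree. The degree $n$ component $X_n$ of $\log(1+S_1+S_2+\cdots)$ is primitive and congruent to $S_n$ modulo $I^2$. Hence the $X_n$ freely generate $A$. We call $\ell$ the {\em length} of $X_\alpha$.

We use the following facts, for which see~\cite{Reutenauer}. The primitive elements of $A$ form the free Lie algebra $L=\bigoplus_n L_n$ on the $X_n$. It is spanned by the left-normed brackets
$$ [X_\alpha]=[\cdots[[X_{\alpha_1},X_{\alpha_2}],X_{\alpha_3}],\ldots,X_{\alpha_\ell}]. $$
The same holds for any other sequence $Z_n\in L_n$ with $Z_n\equiv X_n \pmod{I^2}$, since such a sequence also freely generates $A$. Lastly, commuting elements of $L$ are linearly dependent, because every Lie subalgebra of $L$ is free.

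We work with the transpose $\varphi:A\to A$ of $\tg$, which has the same Jordan form in each degree. By the bijection above, {\em the transposes of chain maps are exactly the algebra endomorphisms of $A$ with $\varphi(X_n)\in L_n$ for all $n$}. Equation~\eqref{equation_second} gives $\varphi(X_n)\equiv\lambda_nX_n \pmod{I^2}$, and so
\begin{equation}
\varphi(X_\alpha)\equiv\lambda_\alpha X_\alpha \pmod{I^{\ell+1}}.
\label{equation_triangular}
\end{equation}
This recovers the known eigenvalues and shows that they lie in $\kk$.

\section{The minimal polynomial of a chain map}
\label{section_minimal}

Let $u\neq0$ be a generalized eigenvector of $\varphi$ with eigenvalue $\mu$. Its {\em depth} is the largest $d$ such that $(\varphi-\mu)^d u\neq0$.

Decompose $L_n$ into generalized eigenspaces of $\varphi$, and let $Z_n$ be the component of $X_n$ belonging to $\lambda_n$. Since $\varphi$ acts on $L_n/(L_n\cap I^2)$ as the scalar $\lambda_n$, the other components lie in $I^2$. Thus $Z_n\equiv X_n\pmod{I^2}$. The use of primitive generators adapted to $\varphi$ follows~\cite{HH,KLT}, where they are eigenvectors.

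\begin{definition}
Let $d_n$ be the depth of $Z_n$. For a composition $\alpha$ put
$$ d_\alpha=\begin{cases} d_{\alpha_1}+\cdots+d_{\alpha_\ell} & \text{if } \lambda_\alpha\neq0,\\
\min\{d_{\alpha_i} : \lambda_{\alpha_i}=0\} & \text{if } \lambda_\alpha=0.\end{cases} $$
Finally, let
$$ e_n=\max\{d_\alpha+1 : \alpha\vDash n \text{ is nonconstant and } \lambda_\alpha=\lambda_n\}, $$
where the maximum of the empty set is $0$.
\end{definition}

Note that $e_n$ depends only on $\lambda_1,\ldots,\lambda_n$ and $d_1,\ldots,d_{n-1}$. The coincidences $\lambda_\alpha=\lambda_n$ play the role of resonances in the Poincar\'e--Dulac theory of normal forms.

\begin{theorem}
\label{theorem_minimal}
(i) For every character $G$, the products $Z_\alpha$ with $\alpha\vDash n$ form a basis of $A_n$, and $Z_\alpha$ is a generalized eigenvector with eigenvalue $\lambda_\alpha$ and depth $d_\alpha$. The minimal polynomials of $\tg_n$ and $g_n$ are, respectively,
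$$ \lcm_{|\alpha|=n}\;(t-\lambda_\alpha)^{d_\alpha+1}
\qquad\text{and}\qquad
\lcm_{|\alpha|\leq n}\;(t-\lambda_\alpha)^{d_\alpha+1}, $$
where the empty composition contributes $t-1$.

(ii) A sequence $(\lambda_n)$ in $\kk$ and a sequence $(d_n)$ of nonnegative integers arise together from a character if and only if $d_n\leq e_n$ for all $n\geq1$.
\end{theorem}

The proof rests on two lemmas.

\begin{lemma}
\label{lemma_tensor}
Let $\Phi=\varphi^{\otimes\ell}$ and $u=Z_{\alpha_1}\otimes\cdots\otimes Z_{\alpha_\ell}$. There are nonzero elements $v_i\in L_{\alpha_i}$ such that
$$ (\Phi-\lambda_\alpha)^{d_\alpha}u=v_1\otimes\cdots\otimes v_\ell
\qquad\text{and}\qquad (\Phi-\lambda_\alpha)^{d_\alpha+1}u=0. $$
\end{lemma}
\begin{proof}
Suppose $\lambda_\alpha=0$. The tensor $\Phi^r u$ vanishes exactly when some factor $\varphi^r(Z_{\alpha_i})$ does, that is, when $\lambda_{\alpha_i}=0$ and $r>d_{\alpha_i}$ for some $i$. Take $v_i=\varphi^{d_\alpha}(Z_{\alpha_i})$.

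Suppose $\lambda_\alpha\neq0$. Let $N_i$ act as $\varphi-\lambda_{\alpha_i}$ on the $i$th factor. These operators commute, and
$$ \Phi-\lambda_\alpha=\sum_i \frac{\lambda_\alpha}{\lambda_{\alpha_i}}N_i+\text{terms of higher degree in the } N_i. $$
A monomial $\prod_i N_i^{r_i}$ annihilates $u$ as soon as some $r_i$ exceeds $d_{\alpha_i}$. Hence the only monomial of degree at least $d_\alpha$ that does not annihilate $u$ is the one with $r_i=d_{\alpha_i}$ for all $i$. Its coefficient in $(\Phi-\lambda_\alpha)^{d_\alpha}$ is a multinomial coefficient times a product of nonzero scalars. Take $v_i=(\varphi-\lambda_{\alpha_i})^{d_{\alpha_i}}Z_{\alpha_i}$, and absorb this coefficient into $v_1$.
\end{proof}

\begin{lemma}
\label{lemma_resonant}
Let $E_n$ be the generalized eigenspace of $\varphi$ on $L_n\cap I^2$ for $\lambda_n$. The least $e\geq0$ with $(\varphi-\lambda_n)^eE_n=0$ is $e_n$.
\end{lemma}
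\begin{proof}
The space $L_n\cap I^2$ is spanned by the brackets $[Z_\alpha]$ with $\alpha\vDash n$ nonconstant, as a bracket of two or more equal generators is zero. The bracketing map $A^{\otimes\ell}\to A$ intertwines $\Phi$ and $\varphi$. By Lemma~\ref{lemma_tensor}, the operator $(\varphi-\lambda_\alpha)^{d_\alpha+1}$ annihilates $[Z_\alpha]$. Therefore $E_n$ is spanned by those brackets having $\lambda_\alpha=\lambda_n$, and $(\varphi-\lambda_n)^{e_n}E_n=0$.

If $e_n>0$, choose $\alpha$ attaining the maximum that defines $e_n$. Reordering the parts changes neither $\lambda_\alpha$ nor $d_\alpha$. Hence we may assume that $\alpha_1$ is a largest part and $\alpha_2<\alpha_1$. Then
$$ (\varphi-\lambda_n)^{e_n-1}[Z_\alpha]=[\cdots[[v_1,v_2],v_3],\ldots,v_\ell]. $$
Each step on the right brackets two nonzero homogeneous Lie elements of different degrees. Such elements do not commute, so the result is nonzero.
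\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_minimal}]
The $Z_n$ freely generate $A$, so the $Z_\alpha$ form a basis. Apply the multiplication map to Lemma~\ref{lemma_tensor}. As $A$ has no zero divisors, $v_1\cdots v_\ell\neq0$, and $Z_\alpha$ has depth exactly $d_\alpha$. Together with~\eqref{equation_first} this proves (i).

The element $(\varphi-\lambda_n)Z_n$ lies in $E_n$, so Lemma~\ref{lemma_resonant} gives $d_n\leq e_n$.

Conversely, let two sequences satisfy these inequalities. We choose $\varphi(X_1),\varphi(X_2),\ldots$ in turn. Assume that the first $n-1$ choices realize the first $n-1$ terms of both sequences. They determine the action of $\varphi$ on $L_n\cap I^2$, and so Lemma~\ref{lemma_resonant}, applied to any extension with the prescribed $\lambda_n$, shows that $\varphi-\lambda_n$ has nilpotency index $e_n$ on $E_n$. Since $d_n\leq e_n$, there is an element $w\in E_n$ for which the least $r$ with $(\varphi-\lambda_n)^rw=0$ equals $d_n$. Put $\varphi(X_n)=\lambda_nX_n+w$. Then $Z_n=X_n$, and its depth is $d_n$. The resulting algebra map satisfies $\varphi(X_n)\in L_n$ for all $n$, so it comes from a character.
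\end{proof}

\begin{corollary}
Fix a sequence $(\lambda_m)$ and an integer $n$. The maps $\tg_0,\ldots,\tg_n$, or equivalently the map $g_n$, are diagonalizable for every character with this sequence if and only if
$\lambda_\alpha\neq\lambda_{|\alpha|}$ for all nonconstant $\alpha$ with $|\alpha|\leq n$.
\end{corollary}
\begin{proof}
If the condition holds, then $e_m=0$ and hence $d_m=0$ for $m\leq n$. If it fails for some $\alpha\vDash m$, then Theorem~\ref{theorem_minimal}(ii) permits $d_m=1$ with all other depths zero.
\end{proof}

When all $\lambda_m=2$ we have $\lambda_\alpha=2^\ell$, and the condition holds. This recovers the diagonalizability and the spectrum of $U$. It also shows that $T$ is diagonalizable on $\av\bv$-polynomials of degree $n$, with the eigenvalue $2^i$ occurring $\binom{n}{i}$ times.

Nontrivial blocks already occur in the family of~\cite[Examples~12.2(iii)]{ER}, whose character takes the value $\sum_x q^{\rho(x)}\mu(\hz,x)$ on a poset. Here $G(M_\alpha)=(-1)^\ell(q^n-q^{n-\alpha_\ell})$ for $\alpha\vDash n$. At $q=-1/2$ we have $\lambda_3=\lambda_1\lambda_2=9/8$, and~\eqref{equation_second} yields
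$$ \left(\tg-\tfrac98\right)\left(M_{(2,1)}-M_{(1,2)}\right)=-\tfrac34M_{(3)},
\qquad \left(\tg-\tfrac98\right)M_{(3)}=0. $$

\section{The largest Jordan type}
\label{section_type}

The {\em Jordan type} of an operator is the partition $\tau$ formed by the sizes of all its Jordan blocks, regardless of eigenvalue. If $\nu$ is the nilpotent part of the operator, then $\dim\ker\nu^r=\sum_i\min(\tau_i,r)$. For partitions of the same integer, $\sigma$ dominates $\tau$ if and only if $\sum_i\min(\sigma_i,r)\leq\sum_i\min(\tau_i,r)$ for all $r$. In particular, dominance is preserved under taking multiset unions of partitions.

Let $\beta_m$ be the partition of $2^m$ with $\binom{m}{i}-\binom{m}{i-1}$ parts equal to $m+1-2i$, for $0\leq i\leq m/2$. These are the chain sizes in a symmetric chain decomposition of the Boolean algebra of rank $m$. The parts of the conjugate partition are the binomial coefficients $\binom{m}{i}$. Set $\Lambda_0=\Lambda_1=(1)$ and
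$$ \Lambda_n=(1)\cup\beta_0\cup\beta_1\cup\cdots\cup\beta_{n-2} \qquad\text{for } n\geq2. $$
For instance, $\Lambda_5=(4,3,2,2,2,1,1,1)$.

\begin{theorem}
\label{theorem_type}
For every character, the Jordan type of $\tg_n$ is dominated by $\Lambda_n$, and that of $g_n$ is dominated by $\Lambda_0\cup\cdots\cup\Lambda_n$. There is a single character, with all $\lambda_n=1$, for which equality holds in both statements for all $n$.
\end{theorem}

The largest part $n-1$ of $\Lambda_n$ agrees with the known nilpotency index of the radical of the descent algebra; see~\cite{GR,BL}. The theorem bounds all the other blocks as well. We begin by splitting $A_n$ into pieces that are invariant under every chain map. Let $\partial$ be the derivation of $A$ with $\partial X_1=1$ and $\partial X_n=0$ for $n\geq2$, and let $K=\bigoplus_m K_m$ be its kernel.

\begin{lemma}
\label{lemma_split}
We have $A_n=\bigoplus_{m=0}^n K_mX_1^{n-m}$, and each summand is $\varphi$-invariant. Moreover $K_0=\kk$ and $K_1=0$. For $m\geq2$ the space $K_m$ is graded by length, and its component of length $\ell$ has dimension $\binom{m-2}{\ell-1}$.
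\end{lemma}
\begin{proof}
The operator $u\mapsto(\partial u)X_1$ acts on $KX_1^j$ as the scalar $j$, so the sum is direct. If $\partial^{j+1}u=0$, then $\partial^j$ annihilates $u-(\partial^ju)X_1^j/j!$. Induction on $j$ shows that the sum is all of $A$.

The derivation $\partial$ sends Lie elements to scalars, and so it annihilates $L_n$ for $n\geq2$. It follows that $\partial\varphi=\lambda_1\varphi\partial$ on the generators, and hence on $A$. Thus $K$ is invariant. So is $KX_1^j$, as $\varphi(X_1)=\lambda_1X_1$.

Finally, $\partial$ lowers both degree and length by one. From $A_m=K_m\oplus A_{m-1}X_1$ we obtain the dimension $\binom{m-1}{\ell-1}-\binom{m-2}{\ell-2}=\binom{m-2}{\ell-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_type}]
By~\eqref{equation_first} it suffices to treat $\tg_n$. The summand with $m=0$ in Lemma~\ref{lemma_split} contributes the part $1$. Fix $m\geq2$, let $\nu$ be the nilpotent part of $\varphi$ on $K_mX_1^{n-m}$, and let $F_i$ be the intersection of this summand with $I^i$. By~\eqref{equation_triangular} the map $\varphi$ is diagonalizable on $F_i/F_{i+1}$, so $\nu F_i\subseteq F_{i+1}$. Consequently
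$$ \dim\ker\nu^r\geq\dim F_i-\dim F_{i+r} \qquad\text{for all } i. $$
The nonzero quotients of the filtration have dimensions $\binom{m-2}{0},\ldots,\binom{m-2}{m-2}$, in this order. By unimodality, for a suitable $i$ the right-hand side is the sum of the $r$ largest of these numbers, or of all of them if $r\geq m-1$. Hence $\beta_{m-2}$ dominates the Jordan type on this summand. Taking the union over $m$ proves the bound.

For sharpness we use the classical action of $SL_2$ on the constants of the partial derivatives in a free algebra; compare~\cite{DG}. Send $X_n$ to $(\ad x)^{n-1}y$ in $\kk\langle x,y\rangle$. The lexicographically leading word in the image of $X_\alpha$ is $x^{\alpha_1-1}y\cdots x^{\alpha_\ell-1}y$. Hence this map is an embedding, and we regard $A$ as a subalgebra. Length becomes degree in $y$.

Let $\partial_x$ and $\partial_y$ be the derivations sending the indicated letter to $1$ and the other letter to $0$. Then $A\subseteq\ker\partial_x$. The argument of Lemma~\ref{lemma_split} gives $\kk\langle x,y\rangle=\bigoplus_j(\ker\partial_x)x^j$, so $\ker\partial_x$ has dimension $2^{n-1}$ in degree $n\geq1$. Therefore $A=\ker\partial_x$. Since $\partial_y$ restricts to $\partial$, we have
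$$ K=\ker\partial_x\cap\ker\partial_y. $$
This space is invariant under linear substitutions in $x$ and $y$. By Lemma~\ref{lemma_split}, the $SL_2$-module $K_m$ has the weight $m-2\ell$ with multiplicity $\binom{m-2}{\ell-1}$. Its irreducible summands thus have as their dimensions the parts of $\beta_{m-2}$.

Let $\varphi$ be the substitution $x\mapsto x+y$, $y\mapsto y$. The Lie algebra $L$ is closed under $\ad x$ and $\ad y$, so $\varphi(X_n)=(\ad(x+y))^{n-1}y$ lies in $L_n$. Hence $\varphi$ restricts to the transpose of a chain map, and this map is unipotent. It fixes $X_1$ and acts by a single Jordan block on each irreducible $SL_2$-module. Its Jordan type on $A_n$ is therefore $\Lambda_n$.
\end{proof}

\section{Undecidability of the Jordan form}
\label{section_undecidable}

Call a chain map {\em finitely presented} if each $\varphi(X_n)$ is a Lie polynomial with rational coefficients and $\varphi(X_n)=X_n$ for all but finitely many $n$. The Jordan form of such a map in any one degree can be computed by linear algebra. Comparing all degrees is a different matter.

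\begin{theorem}
\label{theorem_undecidable}
There is a finitely presented chain map $\tg^{\circ}$, with all $\lambda_n=1$, for which the following problem is undecidable. Given a finitely presented chain map $\tg$ with the same sequences $(\lambda_n)$ and $(d_n)$ as $\tg^{\circ}$, determine whether $\tg_n$ is similar to $\tg^{\circ}_n$ for every $n$. The same holds for chain maps of the first kind.
\end{theorem}

The model for this result is Anick's work on strongly free sets and on the undecidability of Hilbert series~\cite{Anick_82,Anick_85}. The use of a product of two free Lie algebras goes back to L\"ofwall and Roos~\cite{LR}, and the encoding of words by $3\times3$ matrices is Paterson's~\cite{Paterson}. We need a separate construction because $A$ has only one generator in each degree, and because we must control entire Jordan types.

An instance of the {\em modified Post correspondence problem} consists of pairs $(u_0,v_0),\ldots,(u_p,v_p)$ of words in the digits $1$ and $2$. It is {\em solvable} if
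$$ u_0u_{i_1}\cdots u_{i_l}=v_0v_{i_1}\cdots v_{i_l} $$
for some $l\geq0$ and $i_1,\ldots,i_l\in\{1,\ldots,p\}$. There is a value of $p$ for which solvability is undecidable. This is the standard reduction in~\cite[Section~8.5]{HU}, applied to a universal Turing machine. Fix such a $p$ and let $m=3p+3$.

Let $R=\kk\langle X_1,X_2\rangle\otimes\kk\langle X_3,X_6\rangle$, graded by $\deg X_i=i$. Say that elements $r_1,\ldots,r_m$ of a left module are {\em independent} if $\sum_j a_jr_j=0$ implies that all the ring elements $a_j$ vanish.

\begin{lemma}
\label{lemma_Post}
From an instance one can compute nonzero homogeneous elements $r_1,\ldots,r_m\in R$, with rational coefficients, that are independent over $R$ if and only if the instance is unsolvable. Their degrees are positive, distinct, and the same for all instances.
\end{lemma}
\begin{proof}
Read the words as decimal integers, and write $|u|$ for the length of $u$. In $V=\kk^3$ let $f=(u_0,v_0,1)$, let $H$ be the plane where the first two coordinates agree, and put
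$$ C_i(a,b,c)=(10^{|u_i|}a+u_ic,\;10^{|v_i|}b+v_ic,\;c). $$
The vector $C_{i_l}\cdots C_{i_1}f$ is never zero. It lies in $H$ exactly when $i_1,\ldots,i_l$ is a solution.

First work over $R'=\kk\langle x_0,\ldots,x_p\rangle\otimes\kk\langle y_0,\ldots,y_p\rangle$. Write $\xi$ for a word in the $x_i$ and $\eta$ for a word in the $y_i$. Let $\rho_1,\ldots,\rho_m$ be the following elements of the free module $R'\otimes V$:
\begin{enumerate}
\item[(a)] $x_i\otimes e-y_i\otimes C_ie$, for $1\leq i\leq p$ and $e$ in the standard basis of $V$;
\item[(b)] $x_0\otimes h$, for $h$ in the basis $(1,1,0)$, $(0,0,1)$ of $H$;
\item[(c)] $y_0\otimes f$.
\end{enumerate}
Their independence means that all their multiples by monomials $\xi\eta$ are linearly independent over $\kk$. In the multiples of (a) and (b), the terms of highest $x$-degree are $\xi x_i\eta\otimes e$ and $\xi x_0\eta\otimes h$. Hence these multiples are linearly independent, and the quotient by their span is identified with
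$$ \bigoplus_\eta \eta\otimes V\;\oplus\;\bigoplus_{\xi,\eta}\xi x_0\eta\otimes(V/H). $$
Each monomial can be written uniquely as $\xi x_{i_l}\cdots x_{i_1}\eta$, where $i_1,\ldots,i_l\geq1$ and $\xi$ is empty or ends in $x_0$. In the quotient, its product with (c) equals
$$ \xi\,\eta\, y_0y_{i_1}\cdots y_{i_l}\otimes C_{i_l}\cdots C_{i_1}f. $$
Different monomials land in different summands. Therefore the $\rho_j$ are independent if and only if all these vectors are nonzero in the quotient, that is, if and only if the instance is unsolvable.

To pass to $R$, fix a sufficiently large multiple $\delta$ of $3$, depending only on $p$. Choose distinct words $x_0,\ldots,x_p,z_1,z_2,z_3$ of degree $\delta$ in $X_1,X_2$, all ending in $X_1^m$. Choose distinct words $y_0,\ldots,y_p$ of degree $\delta$ in $X_3,X_6$. None of these words is a suffix of another. Stripping the words $x_i$ and $y_i$ from the right of a monomial shows that $R'$ embeds in $R$ and that $R$ is a free right $R'$-module. Hence the $\rho_j$ are independent over $R'$ if and only if they are independent in $R\otimes V$ over $R$. Identify $R\otimes V$ with the free left ideal $Rz_1\oplus Rz_2\oplus Rz_3$. Each $\rho_j$ becomes an element of $R$ of degree $2\delta$.

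Set $r_j=X_1^j\rho_j$, which has degree $2\delta+j$. A nontrivial relation among the $r_j$ gives one among the $\rho_j$. Conversely, let $\sum_j a_j\rho_j=0$ be a nontrivial relation with $a_j\in R'$. Every $x_i$ ends in $X_1^m$, so $X_1^ma_j=b_jX_1^j$ for some $b_j\in R$. Then $\sum_j b_jr_j=0$ is a nontrivial relation.
\end{proof}

Next let $B=\kk\langle X_1,\ldots,X_8\rangle$. Let $D$ be the derivation of $B$ that annihilates $X_1,X_2,X_3,X_6$ and satisfies
$$ DX_4=[X_3,X_1],\quad DX_5=[X_3,X_2],\quad DX_7=[X_6,X_1],\quad DX_8=[X_6,X_2]. $$
It preserves degree. Let $\pi:B\to R$ be the algebra map that sends $X_4,X_5,X_7,X_8$ to zero and each other generator to itself. Then $\pi D=0$. A {\em normal word} is a word in $X_1,X_2$ followed by a word in $X_3,X_6$. As a vector space we identify $R$ with the span of the normal words in $B$.

Given $r_1,\ldots,r_m$ as in Lemma~\ref{lemma_Post}, let $Y=B^m$, with the grading of the $j$th copy shifted by $\deg r_j$. Define
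$$ \theta:Y\to B,\qquad \theta(a_1,\ldots,a_m)=\sum_j a_jr_j, $$
where the products are taken in $B$. This graded map commutes with $D$, since $Dr_j=0$.

\begin{lemma}
\label{lemma_dichotomy}
(i) If the $r_j$ are independent over $R$, then $\theta$ is injective and its image has a graded $D$-invariant complement in $B$.

(ii) Otherwise there is a homogeneous $a\in Y$ with $Da=0$, $a\notin DY$ and $\theta(a)\in DB$.
\end{lemma}
\begin{proof}
Let ${\cal F}$ consist of the eight elements $X_i$ and $DX_i$ for $i=4,5,7,8$. Their lexicographically largest words are these four letters and $X_3X_1$, $X_3X_2$, $X_6X_1$, $X_6X_2$. Occurrences of these eight words cannot overlap, and the words avoiding all of them are the normal words. By triangularity, the products
$$ c_0f_1c_1\cdots f_kc_k \qquad (k\geq0,\ f_i\in{\cal F},\ c_i \text{ normal words}) $$
form a basis of $B$. Let $Q_k$ be the span of the products $c_0f_1\cdots c_{k-1}f_k$, with $Q_0=\kk$. Then $B=\bigoplus_k Q_kR$ and $Q_kR\cong Q_k\otimes R$. Each $Q_k$ is $D$-invariant, $Q_kQ_l\subseteq Q_{k+l}$, and $\ker\pi=\bigoplus_{k\geq1}Q_kR$. It follows that for $q\in Q_k$ and $c\in R$ we have
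\begin{equation}
qcr_j\equiv q\,\pi(cr_j) \quad\text{modulo } \bigoplus_{l>k}Q_lR.
\label{equation_filtered}
\end{equation}

Suppose the $r_j$ are independent. Choose a graded vector space complement $C$ in $R$ to the left ideal they generate, and put $C'=\bigoplus_k Q_kC$. This subspace is $D$-invariant. By~\eqref{equation_filtered}, the map $Y\oplus C'\to B$ given by $(a,c)\mapsto\theta(a)+c$ is block triangular with respect to $k$. Its diagonal blocks are the bijections $Q_k\otimes(R^m\oplus C)\to Q_k\otimes R$. Only finitely many $k$ occur in each degree, so the map is bijective. This proves (i).

For (ii), let $a\in R^m\subseteq Y$ be a nontrivial homogeneous relation among the $r_j$ in $R$. Then $Da=0$. Also $a\notin DY$, since $\pi D=0$ and $\pi(a_j)=a_j$. The element $\theta(a)$ lies in $\kk\langle X_1,X_2,X_3,X_6\rangle$ and in $\ker\pi$. It is therefore a linear combination of elements $u(DX_i)v=D(uX_iv)$, where $u$ and $v$ are words in $X_1,X_2,X_3,X_6$.
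\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_undecidable}]
Let $B$ act on $L$ by $X_i\cdot u=[X_i,u]$. Given an instance, put $n_j=9+\deg r_j$. These numbers are distinct and exceed $9$. Extend $D$ to a derivation of $A$ by
$$ DX_{n_j}=r_j\cdot X_9, \qquad DX_n=0 \text{ for all other } n\geq9. $$
It preserves degree and raises length, so $\varphi=\exp D$ is an algebra automorphism. Since $D^2X_n=0$, we have $\varphi(X_n)=X_n+DX_n\in L_n$. Thus $\varphi$ defines a finitely presented chain map with all $\lambda_n=1$. On $A_n$ it has the same Jordan type as $D$.

Let $\MM=\sum_{n\geq9}B\cdot X_n$. We use Lazard's elimination theorem~\cite[Section~0.3]{Reutenauer}. It states that the elements $w\cdot X_n$, for $w$ a word in $X_1,\ldots,X_8$ and $n\geq9$, freely generate a Lie ideal of $L$, and that this ideal is complementary to the Lie algebra generated by $X_1,\ldots,X_8$. In particular $\MM$ is a free $B$-module on the $X_n$ with $n\geq9$. Hence $DX_{n_j}\neq0$. For every instance, then, $d_n=1$ when $n\in\{4,5,7,8,n_1,\ldots,n_m\}$, and $d_n=0$ otherwise.

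By the Poincar\'e--Birkhoff--Witt theorem, multiplication gives an isomorphism
\begin{equation}
\bigoplus_{k\geq0}\MM^{\otimes k}\otimes B\;\cong\;A.
\label{equation_Lazard}
\end{equation}
Since each $DX_i$ is a Lie element, $D(b\cdot u)=(Db)\cdot u+b\cdot Du$ for $b\in B$ and $u\in L$. So $\MM$ is $D$-invariant, and~\eqref{equation_Lazard} is an isomorphism of graded $\kk[D]$-modules, with $D$ acting on tensors by the Leibniz rule. It expresses $A_n$ as the direct sum of $\MM_n$ and a module built from $B$ and the $\MM_i$ with $i<n$. Direct summands of finite-dimensional $\kk[D]$-modules can be cancelled. By induction on $n$, two instances give similar chain maps in every degree if and only if their graded $\kk[D]$-modules $\MM$ are isomorphic.

The summands $B\cdot X_n$ with $n\neq9,n_1,\ldots,n_m$ do not depend on the instance. Up to a shift in degree, the rest of $\MM$ is
$$ \MM'=B\oplus Y,\qquad D(b,a)=(Db+\theta(a),\,Da). $$
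Its kernel is an extension of the space
$$ W=\{a\in Y : Da=0 \text{ and } \theta(a)\in DB\} $$
by the kernel of $D$ on $B$. The space $W$ contains $W_0=\{a\in DY : Da=0\}$, which does not depend on the instance.

Suppose the instance is unsolvable. Lemmas~\ref{lemma_Post} and~\ref{lemma_dichotomy}(i) give $B=\theta(Y)\oplus C'\cong Y\oplus C'$. By cancellation, the graded $\kk[D]$-module $C'$ is the same up to isomorphism for all unsolvable instances. So is $\MM'\cong C'\oplus(Y\oplus Y)$, where $D$ acts on $Y\oplus Y$ by $(a',a)\mapsto(Da'+a,Da)$. Moreover $W=W_0$, because the splitting shows that $\theta(a)\in DB$ implies $a\in DY$.

Suppose the instance is solvable. By Lemma~\ref{lemma_dichotomy}(ii), the space $W$ is strictly larger than $W_0$ in some degree. In that degree the kernel of $D$ on $\MM'$ is larger than it is for an unsolvable instance.

Let $\tg^{\circ}$ come from any instance with $u_0=1$ and $v_0=2$. Such an instance is unsolvable. The chain map of an arbitrary instance is then similar to $\tg^{\circ}$ in every degree if and only if that instance is unsolvable. The statement for the first kind follows from~\eqref{equation_first} by cancellation.
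\end{proof}

\section{Shellable spheres}
\label{section_shelling}

Let $P$ be a finite graded poset with minimum $\hz$ and maximum $\ho$, and adjoin an element $\hm<\hz$. The poset $T(P)$ consists of a maximal element and the pairs $(x,y)$ with $x<y$ in $P\cup\{\hm\}$. The pairs are ordered by
\begin{equation}
(x,y)\leq(z,w)\quad\Longleftrightarrow\quad y\leq z,\ \text{ or }\ x=z \text{ and } y\leq w.
\label{equation_order}
\end{equation}
The rank of $(x,y)$ is the rank of $y$ in $P$. For $P$ of positive rank, the coatoms of $T(P)$ are the elements $F_z=(z,\ho)$ with $\hm\leq z<\ho$.

Following Bj\"orner and Wachs~\cite{BW}, an ordering $c_1,\ldots,c_t$ of the coatoms of $P$ is {\em recursive} if $P$ has rank at most one, or if both of the following hold.
\begin{enumerate}
\item[(R1)] Each interval $[\hz,c_j]$ has a recursive coatom ordering that begins with those of its coatoms lying below some $c_i$ with $i<j$.
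\item[(R2)] If $i<j$ and $x<c_i,c_j$, then $x\leq w<c_k$ for some $k<j$ and some coatom $w$ of $[\hz,c_j]$.
\end{enumerate}
Such an ordering exists exactly when the dual of $P$ is $CL$-shellable. By (R1), its existence passes to all lower intervals.

\begin{theorem}
\label{theorem_shelling}
A graded poset $P$ has a recursive coatom ordering if and only if $T(P)$ has one.
\end{theorem}

We need two standard facts, whose proofs we include. The {\em join} $P*Q$ is obtained by placing $Q-\{\hz\}$ entirely above $P-\{\ho\}$. When $Q$ has rank one, $P*Q\cong P$.

\begin{lemma}
\label{lemma_orderings}
(i) A recursive coatom ordering of $P$ restricts to one of $[z,\ho]$ for each $z<\ho$ in $P$.

(ii) Suppose $P$ has positive rank and a recursive coatom ordering, and $Q$ has rank at least two. Then every recursive coatom ordering of $Q$ is also one of $P*Q$.
\end{lemma}
\begin{proof}
For (i), note that a coatom lying above an element of $[z,\ho]$ belongs to $[z,\ho]$. Hence (R2) is inherited, and (R1) follows by induction on rank.

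For (ii), induct on the rank of $Q$. If it is two, each interval $[\hz,c_j]$ of $P*Q$ is isomorphic to $P$, and its coatoms lie below every $c_i$. Both conditions follow. In higher rank, (R1) is the induction hypothesis. Condition (R2) is inherited for $x\in Q-\{\hz\}$, and for $x\in P-\{\ho\}$ it follows from (R2) for the minimum of $Q$.
\end{proof}

By~\eqref{equation_order}, the lower interval of $T(P)$ with top element $(z,w)$ is isomorphic to
\begin{equation}
[\hz,w] \ \text{ if } z=\hm, \qquad\qquad T([\hz,z])*[z,w] \ \text{ if } z\in P.
\label{equation_intervals}
\end{equation}
In particular $P$ is a lower interval of $T(P)$, which proves one direction of Theorem~\ref{theorem_shelling}. The other direction is trivial in rank zero, and in positive rank it is the next proposition.

\begin{proposition}
Let $c_1,\ldots,c_t$ be a recursive coatom ordering of a poset $P$ of positive rank. For $\hm\leq z<\ho$, let $j(z)$ be the least $j$ with $z\leq c_j$. List the coatoms $F_z$ so that $j(z)$ weakly increases and $F_{c_j}$ comes first among those with $j(z)=j$. Any such list is a recursive coatom ordering of $T(P)$.
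\end{proposition}
\begin{proof}
Induct on the rank of $P$. If it is one, then $T(P)$ has rank two and every ordering is recursive. Assume the rank is at least two. For a coatom $c$ of $P$, the only elements covering $(x,c)$ are $F_x$ and $F_c$. We verify (R1) and (R2) at $F_z$. Write $j=j(z)$ and $c=c_j$.

{\em Case 1: $z=c$.} The interval below $F_c$ is $T([\hz,c])$, and its coatoms are the pairs $(x,c)$. Such a pair lies below an earlier coatom of $T(P)$ exactly when $j(x)<j$. Take a recursive coatom ordering of $[\hz,c]$ that begins with the coatoms $w_1,\ldots,w_r$ lying below some $c_i$ with $i<j$. By (R2) for $P$, an element $x<c$ has $j(x)<j$ if and only if $x\leq w_l$ for some $l\leq r$. This includes $x=\hm$, which behaves like $\hz$. The ordering of $T([\hz,c])$ supplied by induction therefore satisfies (R1).

For (R2), let $(x,y)$ lie below $F_c$ and below an earlier coatom $F_{z'}$. Then $y\leq c$ and $j(z')<j$. If $x=z'$, we have $(x,y)\leq(x,c)<F_{z'}$. Otherwise $y\leq z'$, so $j(y)<j$ and $y\neq c$. Then $(x,y)\leq(y,c)<F_y$, and $F_y$ precedes $F_c$.

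{\em Case 2: $z<c$.} The coatoms of the interval below $F_z$ are the pairs $(z,c_i)$ with $c_i>z$. All of them have $i\geq j$. Hence $(z,c)$ is the only one that lies below an earlier coatom of $T(P)$, namely $F_c$. If $z=\hm$, then $j=1$ and the given ordering of $P$ verifies (R1). If $z\in P$, then Lemma~\ref{lemma_orderings}(i) gives a recursive coatom ordering of $[z,\ho]$ starting with $c$. By induction $T([\hz,z])$ has a recursive coatom ordering. Now~\eqref{equation_intervals} and Lemma~\ref{lemma_orderings}(ii) give (R1).

For (R2), let $(x,y)$ lie below $F_z$ and below an earlier coatom $F_{z'}$. It suffices to show $(x,y)\leq(z,c)$. This is clear if $y\leq z$. Otherwise $x=z\neq z'$, and so $z<y\leq z'\leq c_{j(z')}$. Since $j(z')\leq j$, the minimality of $j=j(z)$ forces $j(z')=j$. Thus $y\leq c$, as required.
\end{proof}

\begin{corollary}
If $P$ is the face poset of a shellable regular $CW$-sphere, with $\hz$ and $\ho$ adjoined, then so is $T(P)$.
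\end{corollary}
\begin{proof}
By Bj\"orner~\cite{Bjorner}, a graded poset is such a face poset if and only if it has a recursive coatom ordering and all its intervals of rank two have four elements. The poset $P$ is Eulerian, so $T(P)$ is Eulerian by Hetyei's theorem~\cite{Hetyei_posets}. This gives the condition on intervals, and Theorem~\ref{theorem_shelling} gives the ordering.
\end{proof}

This proves~\cite[Conjecture~14.2]{ER}. One could instead read that conjecture as a statement about order complexes. In that form it follows from known results. The order complex of the proper part of $T(P)$ arises from that of $P$ by a suspension and stellar subdivisions~\cite[Theorem~1.5]{Hetyei_triangulations}. Both operations preserve shellable spheres; for the second, see~\cite[Corollary~3.5]{CD}.

\section{Concluding remarks}

For a fixed sequence $(\lambda_n)$, the recursion $d_n=e_n$ produces the largest possible minimal polynomial in every degree. Theorem~\ref{theorem_type} gives the largest Jordan type when all $\lambda_n=1$. What is the largest Jordan type for other sequences, such as $\lambda_n=(-1)^{n-1}$?

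The characters in Section~\ref{section_undecidable} are built to encode a computation. Is similarity in all degrees decidable for the characters that evaluate a quasisymmetric function at a finitely supported rational point?

Characteristic zero is used in the construction of the generators $X_n$ and in Lemma~\ref{lemma_tensor}. The operators $T$ and $U$ have integer matrices, and it would be interesting to know their Jordan forms modulo a prime.

\end{document}
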